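\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title{Winding numbers and the trace on the K-theory\\ of group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Schick compares the ranges of the canonical traces on
$K_0(C^*_rG)$ and $K_0(C^*_rH)$ in the presence of an almost equivariant
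bijection between two $G$-$H$-bisets. It implies that
\[
  \tr_G(K_0(C^*_rG))\subset\tr_H(K_0(C^*_rH))
\]
if $G$ is the fundamental group of a graph of groups and some
homomorphism $G\to H$ is injective on all vertex groups.

We give a short proof of the general theorem. The trace of a projection
is the winding number of a linear loop with coefficients in $\C G$, and
the resolvent identity relates this number to the winding number of a
loop of finite matrices over $C^*_rH$. No trace class operators, index
theory, Hilbert modules or holomorphically closed subalgebras are needed.
\end{abstract}

\section{Introduction}

For a countable discrete group $G$, write
$\tr_G(b)=\langle\delta_1,b\delta_1\rangle$ for the canonical trace on
$C^*_rG\subset\mathcal B(l^2G)$. Traces are always extended to square
matrices by summing over the diagonal. The traces of all projections, or
equivalently of all idempotents, in the algebras $M_n(C^*_rG)$ generate
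the subgroup
\[
  \tr_G(K_0(C^*_rG))\subset\R .
\]
For free groups this subgroup is $\Z$, by Pimsner and Voiculescu
\cite{PV}. The same holds for every torsion free group whose Baum-Connes
assembly map is onto. According to the recent preprints
\cite{OpenAI,Yu}, it can in general contain irrational numbers.

The following theorem of Schick \cite[Theorem 1.1]{Schick} compares these
subgroups for two groups, without any assumption on assembly maps. Our
purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
  Let $G$ and $H$ be countable discrete groups. Let $\Delta$ and
  $\Omega=\Omega'\amalg X$ each carry a left $G$-action and a free right
  $H$-action which commute. Suppose that
  \begin{enumerate}
  \item $\Delta$ and $\Omega'$ are free $G$-sets;
  \item $X$ is the union of exactly $r$ orbits of $H$, where
    $1\le r<\infty$;
  \item there is an $H$-equivariant bijection
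    $\phi\colon\Delta\to\Omega$ such that each of the sets
    \[
      R_g=\{x\in\Delta\mid\phi(gx)\ne g\phi(x)\},\qquad g\in G,
    \]
    meets only finitely many $H$-orbits.
  \end{enumerate}
  Then
  \[
    r\cdot\tr_G(K_0(C^*_rG))\subset\tr_H(K_0(C^*_rH)).
  \]
  Equivalently, $\tr_G(K_0(C^*_rG))\subset\frac1rA$ for every
  $A\subset\R$ which contains $\tr_H(K_0(C^*_rH))$.
\end{theorem}

The principal application in \cite{Schick} concerns trees. As usual in
Bass-Serre theory, actions on trees are without inversions.

\begin{definition}
  A group $G$ acting on a tree is \emph{subdued} by $H$ if there is a
  homomorphism $\alpha\colon G\to H$ whose kernel meets every vertex
  stabilizer trivially.
\end{definition}

\begin{example}
  Let $U$ be a subgroup of $H$ and $k\in H$. The double $H*_UH$ and the
  HNN-extension $\langle H,t\mid tut^{-1}=kuk^{-1},\ u\in U\rangle$,
  acting on their Bass-Serre trees, are subdued by $H$. One lets $\alpha$
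  be the identity on each copy of $H$, and in the second case
  $\alpha(t)=k$.
\end{example}

\begin{theorem}\label{tree}
  If the fundamental group $G$ of a graph of groups is subdued by $H$,
  then $\tr_G(K_0(C^*_rG))\subset\tr_H(K_0(C^*_rH))$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{Schick} extends Connes' Fredholm
module argument for free groups \cite{Connes,Effros}. The two bisets give
representations $\pi_0,\pi_1$ of $C^*_rG$, and one evaluates a semifinite
trace on $\pi_0(p)-\pi_1(p)$ for a projection $p$. Most of the work goes
into defining and identifying this number. Trace norm estimates show that
it is defined on the holomorphic closure of $\C G$, and the density
theorem of K-theory moves $p$ into that algebra. The trace is then shown
to be a von Neumann index, and a Kasparov module realizes this index in
$K_0(C^*_rH)$.

We keep the two representations and dispense with all the later steps.
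Choose any matrix $a$ over $\C G$ with $\norm{a-2p}<1$. On the unit circle,
the loop $1-za$ has winding number exactly $\tr_G(p)$. So there is no need
to turn $a$ back into a projection, and we can use that
$\pi_0(a)-\pi_1(a)$ is a \emph{finite} matrix over $\C H$. Because of this,
a finite corner of
\[
  (1-z\pi_0(a))\,(1-z\pi_1(a))^{-1}
\]
is invertible over $C^*_rH$. A short computation shows that this corner
has winding number $r\tr_G(p)$. Finally, winding numbers over $C^*_rH$
always lie in $\tr_H(K_0(C^*_rH))$.

\begin{remark}
  The tools are classical. The relation between winding numbers and the
  trace on $K_0$ underlies the determinant of de la Harpe and Skandalis
  \cite{HS}. It is usually deduced from Bott periodicity; we prove what we
  need directly, by the linearization method of Atiyah and Bott \cite{AB}.
  Our finite corner is an analogue over $C^*_rH$ of the matrix in the
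  Weinstein-Aronszajn determinant of a finite rank perturbation, and its
  logarithmic derivative is computed along the lines of the scalar case
  \cite[Chapter IV, \S6]{Kato}. The contribution of this paper is the
  observation that these two devices suffice to prove Theorem \ref{main}.
\end{remark}

\begin{remark}
  Determinants were used by Pimsner \cite{Pimsner} and Exel \cite{Exel}
  to describe the range of a trace on crossed products by free groups and
  by $\Z$. Their arguments rest on the Pimsner-Voiculescu exact sequence.
  Closer in spirit to ours is the proof of gap labelling for periodic
  Jacobi matrices on trees by Banks, Breuer, Garza-Vargas, Seelig and
  Simon \cite{BBGSS}. They write the trace of the resolvent as the
  logarithmic derivative of a finite expression in Green's functions.
  That result belongs to the case where $G$ is free and $H$ is trivial.
\end{remark}

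\section{The range of the trace via winding numbers}

We begin with the reduction of Theorem \ref{tree} to Theorem \ref{main}.
It uses the map of Julg and Valette \cite{JV} and is taken from
\cite{Schick}, where it is credited to joint work with Dicks.

\begin{proof}[Proof of Theorem \ref{tree}]
  Let $V$ and $E$ be the sets of vertices and edges of the tree, and fix
  $o\in V$. Define a bijection $\psi\colon V\to E\amalg\{*\}$ by sending
  $o$ to $*$ and every other vertex to the first edge on its path to $o$.
  If a vertex $x$ is not on the finite segment $[o,g^{-1}o]$, its paths to
  $o$ and to $g^{-1}o$ start with the same edge, so $\psi(gx)=g\psi(x)$.

  Put $\Delta=V\times H$, $\Omega'=E\times H$ and $X=\{*\}\times H$, with
  the actions $g(x,k)h=(gx,\alpha(g)kh)$, where $G$ fixes $*$. An element
  of $G$ which fixes a point of $\Delta$ or $\Omega'$ lies in $\ker\alpha$
  and fixes a vertex, so it is trivial. Thus Theorem \ref{main} applies
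  with $\phi=\psi\times\mathrm{id}_H$ and $r=1$.
\end{proof}

The rest of the section proves Theorem \ref{main}. We quote two textbook
facts.
\begin{itemize}
\item (Fej\'er) A continuous map from the unit circle $S^1$ to a complex
  Banach space is a uniform limit of Laurent polynomials.
\item (Riesz) If an element $C$ of a unital Banach algebra has no spectrum
  on $S^1$, then $\frac1{2\pi i}\int_{S^1}(z-C)^{-1}\,dz$ is an idempotent.
\end{itemize}

\begin{definition}
  Let $B$ be a unital $C^*$-algebra with a tracial state $\tau$. A
  \emph{loop} over $B$ is a smooth map $f\colon S^1\to GL_n(B)$, for some
  $n$. Writing $df=f'\,dz$, we define its \emph{winding number} by
  \[
    \wind(f)=\frac1{2\pi i}\int_{S^1}\tau(f'f^{-1})\,dz .
  \]
\end{definition}

\begin{lemma}\label{winding}
  Let $f\colon S^1\to GL_n(B)$ be a loop.
  \begin{enumerate}
  \item[(a)] If $\tilde f\colon S^1\to M_n(B)$ is smooth and
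    $\norm{(f-\tilde f)f^{-1}}<1$ on $S^1$, then $\tilde f$ is a loop and
    $\wind(\tilde f)=\wind(f)$.
  \item[(b)] $\wind(f)\in\tau(K_0(B))$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The product rule and the trace property give
  $\wind(f_1f_2)=\wind(f_1)+\wind(f_2)$ for loops of the same size.

  (a) We have $\tilde f=(1-y)f$ with $y=(f-\tilde f)f^{-1}$. By the Neumann
  series, $1-y$ is a loop and
  $\tau(y'(1-y)^{-1})=\sum_{k\ge1}\frac1k\tau(y^k)'$, uniformly on $S^1$.
  Each term has integral zero, so $\wind(1-y)=0$.

  (b) By (a) and Fej\'er's theorem we may take $f$ to be a Laurent
  polynomial. Multiplication by $z$ adds $n\in\tau(K_0(B))$ to the winding
  number, so we may take $f$ to be a polynomial. For $d>\deg f$ and small
  $\varepsilon>0$, the polynomial $\varepsilon^{-1}(f+\varepsilon z^d)$ is
  a loop with the same winding number, again by (a). Hence we may assume
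  that $f=z^d+c_{d-1}z^{d-1}+\dots+c_0$ with $d\ge2$. Its companion matrix
  $C\in M_{dn}(B)$ is defined by
  \[
    z-C=\begin{pmatrix}
      z&-1&&\\
      &\ddots&\ddots&\\
      &&z&-1\\
      c_0&\cdots&c_{d-2}&z+c_{d-1}
    \end{pmatrix}.
  \]
  For $j=2,\dots,d$, add $z^{j-1}$ times the $j$-th column to the first.
  The first column becomes $(0,\dots,0,f)$; move it to the last place. This
  yields $(z-C)L_1\Pi=L_2$, where $\Pi$ is a constant permutation matrix
  and $L_1,L_2$ are block lower triangular, with diagonals $(1,\dots,1)$
  and $(-1,\dots,-1,f)$. A smooth triangular matrix with loops on the
  diagonal is a loop, and its winding number is the sum of theirs.
  Therefore $z-C$ is a loop, and
  \[
    \wind(f)=\wind(z-C)
    =\tau\Bigl(\frac1{2\pi i}\int_{S^1}(z-C)^{-1}\,dz\Bigr)
  \]
  is the trace of an idempotent.
\end{proof}

From now on assume the hypotheses of Theorem \ref{main}. The permutation
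representation on a free $G$-set is a multiple of the regular
representation. Hence the formulas
\[
  \pi_0(g)\delta_x=\delta_{gx},\qquad
  \pi_1(g)\delta_x=
  \begin{cases}
    \delta_{\phi^{-1}(g\phi(x))}&\text{if }\phi(x)\in\Omega',\\
    0&\text{if }\phi(x)\in X
  \end{cases}
\]
define $*$-homomorphisms $C^*_rG\to\mathcal B(l^2\Delta)$. Note that
$\pi_1$ is not unital. We fix $n$ and apply both maps entrywise to
$M_n(C^*_rG)$, obtaining operators on $(l^2\Delta)^n$.

\begin{definition}
  Choose a set $T$ of representatives for the $H$-orbits in $\Delta$. For
  $t\in T$ identify $l^2(tH)$ with $l^2H$ by $\delta_{th}\mapsto\delta_h$.
  An operator on $(l^2\Delta)^n$ then has a matrix with entries in
  $\mathcal B(l^2H)$, indexed by $T\times\{1,\dots,n\}$. For finite
  $F\subset T$, let $e_F$ be the orthogonal projection onto $l^2(FH)^n$.
  Let $\mathcal M_F\cong M_{n\abs F}(C^*_rH)$ be the algebra of operators
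  $Y=e_FYe_F$ with all entries in $C^*_rH$. Its matrix trace is
  \begin{equation}\label{eq:trace}
    \tr_H(Y)=\sum_{t\in F}\sum_{j=1}^n
      \langle\delta_{t,j},Y\delta_{t,j}\rangle ,
  \end{equation}
  where $\delta_{t,j}$ is $\delta_t$ in the $j$-th copy of $l^2\Delta$.
\end{definition}

For $F\subset F'$, the inclusion $\mathcal M_F\subset\mathcal M_{F'}$
preserves this trace. The set $F_0=T\cap\phi^{-1}(X)$ has $r$ elements.

\begin{lemma}\label{corners}
  Let $b\in M_n(C^*_rG)$, and let $F$ be finite with
  $F_0\subset F\subset T$.
  \begin{enumerate}
  \item[(a)] $e_F\pi_i(b)e_F\in\mathcal M_F$ for $i=0,1$.
  \item[(b)] $\tr_H\bigl(e_F(\pi_0(b)-\pi_1(b))e_F\bigr)=r\tr_G(b)$.
  \item[(c)] If $b\in M_n(\C G)$ and $F$ is large enough, then
    $\pi_0(b)-\pi_1(b)\in\mathcal M_F$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Working entrywise and using linearity, and continuity in (a) and (b), we
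  may assume $n=1$ and $b=g\in G$. By $H$-equivariance, $\pi_i(g)$ either
  vanishes on $l^2(tH)$ or acts on it by $\delta_{th}\mapsto\delta_{skh}$,
  with $s\in T$ and $k\in H$ independent of $h$. So each column of
  $\pi_i(g)$ has at most one nonzero entry, and this entry lies in $H$.
  This gives (a). It also gives (c), because the $t$-th columns of
  $\pi_0(g)$ and $\pi_1(g)$ agree for $t$ outside the finite set
  $F_0\cup(T\cap R_g)$.

  For $g\ne1$, freeness of the $G$-actions makes all the numbers
  $\langle\delta_t,\pi_i(g)\delta_t\rangle$ zero. For $g=1$ we have
  $\pi_0(1)-\pi_1(1)=e_{F_0}$, which has trace $r$. This proves (b).
\end{proof}

The next proposition carries winding numbers from $G$ to $H$.

\begin{proposition}\label{transfer}
  Let $a\in M_n(\C G)$ be such that $f(z)=1-za$ is a loop over $C^*_rG$.
  Then there is a loop $v$ over $C^*_rH$ with $\wind(v)=r\wind(f)$.
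\end{proposition}

\begin{proof}
  Put $D=\pi_0(a)-\pi_1(a)$. By Lemma \ref{corners}(c) there is a finite
  $F_1\supset F_0$ with $D\in\mathcal M_{F_1}$. Write $e=e_{F_1}$, so that
  $D=eDe$.

  For $z\in S^1$ put $b=af^{-1}=-f'f^{-1}$. Since $b-a=zab=zba$, the
  operator $1-z\pi_i(a)$ has the inverse $S_i=1+z\pi_i(b)$. From
  $S_1^{-1}-S_0^{-1}=zD$ we get the resolvent identity
  $S_0-S_1=zS_0DS_1$, that is,
  \begin{equation}\label{eq:resolvent}
    \pi_0(b)-\pi_1(b)=S_0DS_1 .
  \end{equation}
  Consider
  \[
    u=S_0^{-1}S_1=1-zDS_1,\qquad u^{-1}=S_1^{-1}S_0=1+zDS_0 .
  \]
  Both operators preserve the range of $e$, because $D=eD$. Their
  compressions $e-zDeS_1e$ and $e+zDeS_0e$ lie in $\mathcal M_{F_1}$ by
  Lemma \ref{corners}(a), and are therefore inverse to each other in that
  algebra. Thus $v=eue$ is a loop over $C^*_rH$. Since $(zS_1)'=S_1^2$, we
  have $u'=-DS_1^2$ and
  \begin{equation}\label{eq:logder}
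    v'v^{-1}=eu'u^{-1}e=-DS_1S_0e .
  \end{equation}

  Now fix $z$ and let $F\supset F_1$ be finite. Both $e_FS_0e$ and
  $DS_1e_F$ lie in $\mathcal M_F$. Lemma \ref{corners}(b), equation
  \eqref{eq:resolvent} and the trace property in $\mathcal M_F$ give
  \[
    r\tr_G(b)=\tr_H\bigl((e_FS_0e)(DS_1e_F)\bigr)
             =\tr_H(DS_1e_FS_0e).
  \]
  The last operator lies in $\mathcal M_{F_1}$ for every $F$. By
  \eqref{eq:trace}, its trace is a sum of inner products over the fixed
  finite set $F_1\times\{1,\dots,n\}$. As $F$ increases to $T$, the
  projections $e_F$ converge strongly to $1$, so we can pass to the limit
  in this sum. In view of \eqref{eq:logder} we obtain
  $r\tr_G(b)=-\tr_H(v'v^{-1})$, or
  \[
    \tr_H(v'v^{-1})=r\tr_G(f'f^{-1}).
  \]
  It remains to integrate over $S^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $p\in M_n(C^*_rG)$ be a projection. For $z\in S^1$, the element
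  $1-2zp$ has the inverse $(1-p)+(1-2z)^{-1}p$, of norm at most $1$.
  Moreover
  \[
    \wind(1-2zp)=\frac1{2\pi i}\int_{S^1}\frac{\tr_G(p)}{z-\frac12}\,dz
    =\tr_G(p).
  \]
  Choose $a\in M_n(\C G)$ with $\norm{a-2p}<1$. By Lemma \ref{winding}(a),
  $1-za$ is a loop with winding number $\tr_G(p)$. Proposition
  \ref{transfer} and Lemma \ref{winding}(b) now show that
  \[
    r\tr_G(p)=\wind(v)\in\tr_H(K_0(C^*_rH)).
  \]
  The classes of projections generate $K_0(C^*_rG)$, and the theorem
  follows.
\end{proof}

\section{Final remarks}

If $H$ is trivial, Lemma \ref{winding}(b) can be omitted. In that case $v$
is a loop of complex matrices, and $r\tr_G(p)$ is the ordinary winding
number of the function $\det v\colon S^1\to\C\setminus\{0\}$, hence an
integer. For a free group acting on its Cayley tree we have $r=1$. As
$\tr_G$ is faithful, this recovers the theorem of \cite{PV} that the
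reduced $C^*$-algebra of a free group contains no projections other than
$0$ and $1$.

\end{document}
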